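# Convex envelopes of the risk measures in international capital regulation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how far the standard market risk charges are from convex. Splitting a portfolio can divide the charges of the Capital Adequacy Directive by at most 28/25 (equities with a concentration surcharge), 19/10 (bonds, duration method) and 9/4 (bonds, maturity method). These constants are sharp, and we give necessary and sufficient conditions for convexity. No such constant exists for the successor rule, the Basel sensitivities-based method. We find the convex envelope of its single-name equity delta charge in closed form, and show that the gain from splitting grows as the square root of the number of names.

## 1. Introduction

A capital charge that scales with the size of a position is convex exactly when no portfolio costs more than the sum of its parts. This is one of the coherence axioms of Artzner et al. (1999). When it fails, the natural question is how much capital a split can save. Wang (2016) studied this saving for general risk measures under the name of regulatory arbitrage. Weber (2018) examined it for Solvency II, and Peters et al. (2016) for operational risk.

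For the standard model of market risk, the starting point is Kondor, Szepessy and Ujvárosi (2003), cited below as KSU. They showed that two charges derived from the European Capital Adequacy Directive (CAD 1993) are not convex: the equity charge with a concentration surcharge, and the charge for the general risk of bonds. For bonds they announced, without proof, a necessary condition on the weights. They did not bound the violations, and left open whether these fade in large portfolios.

The Basel Committee has since adopted the sensitivities-based method (BCBS 2019), keeping the older rules as a simplified alternative. It is known that the quadratic form in the new method can be negative (ISDA et al. 2014), and that its correlation scenarios need not preserve positive semidefiniteness (Reshko, n.d.). Sui and Tang (2026) proved that the fallback prescribed for negative values produces jumps, which exclude convexity where they occur. Scholl and Paulusch (2026) give a Hessian criterion for the convexity of smooth aggregation rules. To our knowledge, neither the convex envelopes of these market risk charges nor their worst-case splitting gains have been determined.

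Our findings differ sharply between the two generations of rules. For the CAD charges we obtain the complete sets of weights that give convexity, formulae for the cheapest split, and sharp bounds independent of portfolio size. For the sensitivities-based method we obtain the envelope on the whole space of portfolios in the ten ordinary equity buckets, fallback region included. With $n$ names per bucket, that charge is convex exactly for $n\le10$, and the worst-case splitting factor is of order $\sqrt n$. A long-only book of 1000 stocks can already be charged more than 3.9 times as much as two books that add up to it.

## 2. The trading book charges and their convex envelopes

Every charge $R$ below is nonnegative and positively homogeneous. Define

$$\widehat R(x)=\inf\Big\{\sum_{k=1}^p R(x^k):\ p\ge1,\ \sum_{k=1}^p x^k=x\Big\}.$$

This function is homogeneous and subadditive, hence convex. Any convex $f\le R$ satisfies $f(x)\le p^{-1}\sum_k f(px^k)\le\sum_kR(x^k)$. Thus $\widehat R$ is the *convex envelope* of $R$, the largest convex function below it.

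The *splitting factor* $\kappa$ is the least constant with $R\le\kappa\widehat R$. We write $\kappa_+$ for the least such constant on long-only portfolios, whose parts may still hold short positions. Throughout, $t_+=\max\{t,0\}$.

KSU found the charges for foreign exchange and for the specific risk of bonds to be convex, so we begin with equities.

### 2.1. Equity risk

For positions $x_1,\dots,x_n$, let $G=\sum|x_i|$ and $N=|\sum x_i|$. Omitting the overall factor of 8%, formula (3) of KSU is the case $\alpha=1/2$, $\theta=1/5$ of

$$E=\alpha G+N+\sum_i(|x_i|-\theta G)_+,\qquad \alpha\ge0,\quad 0<\theta<1.$$

Let $T_k$ be the sum of the $k$ largest $|x_i|$, which is a convex function. Let $k^*$ be the largest integer with $k^*\le n-1$ and $k^*\theta<1$.

**Theorem 1.** *(a) $E$ is convex if and only if $\alpha\ge k^*\theta$.*

*(b) Let $\alpha=1/2$, $\theta=1/5$ and $n\ge3$. Then*

$$\widehat E\ \ge\ E_0:=N+\max\Big\{\frac G2,\ \frac{3G}{10}+T_1,\ \frac G{10}+T_2,\ \frac{T_2+T_3}2\Big\},$$

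*with equality at every portfolio that leaves two names unused. Moreover $\kappa\le28/25$, with equality for $n\ge6$.*

*Proof.* (a) Fewer than $1/\theta$ positions can exceed $\theta G$, so

$$E=N+\max_{0\le k\le n,\ k\theta<1}\big[(\alpha-k\theta)G+T_k\big].\tag{1}$$

The term $k=n$, if present, equals $(\alpha+1-n\theta)G$ and is convex. The other terms are convex if $\alpha\ge k^*\theta$. If $\alpha<k^*\theta$, take $k^*$ positions equal to 1 and one small position $\varepsilon$. Then $E=\text{const}+\varepsilon+(\alpha-k^*\theta)|\varepsilon|$, which is not convex at $\varepsilon=0$.

(b) Let $y$ be the third largest $|x_i|$, and put $T=(T_2+T_3)/2=T_2+y/2$. This is the mean of the terms $k=2$ and $k=3$ in (1). Hence $E_0$ is convex and lies below $E$, so $E_0\le\widehat E$.

If $y\le G/5$, the maximum in (1) is attained at some $k\le2$, and $E=E_0$. Otherwise $s=(5y-G)/2$ lies in $(0,y]$. Let $z$ have entries $s$ and $-s$ on two unused names. Both portfolios $x\pm z$ have gross position $5y$ and net position $N$, so

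$$E(x\pm z)=\tfrac52y+N+(T_2-2y)=N+T\le E_0(x).$$

Splitting $x$ into $(x+z)/2$ and $(x-z)/2$ gives $\widehat E(x)=E_0(x)$.

Since $T_2\ge2y$, we have $T_3\le6T/5$ and $T_4\le8T/5$. Using $G\ge T_k$, the terms $k=3$ and $k=4$ in (1) are at most $0.9\,T_3\le27T/25$ and $0.7\,T_4\le28T/25$. Therefore $E\le\frac{28}{25}E_0$. At $x=(1,1,-1,-1,0,0)$ we have $E=2.8$ and $\widehat E=2.5$. ∎

### 2.2. The general risk of bonds

Bonds are sorted into three zones, each divided into bands. Let $x_i$ be the risk-weighted net position in bond $i$. For zone $j$, let $G_j$ be the gross position, $H_j$ the sum of the absolute net positions of its bands, and $U_j$ its signed net position. The amounts matched within bands and between bands are

$$V_j=\tfrac12(G_j-H_j),\qquad M_j=\tfrac12(H_j-|U_j|).$$

The zones are then matched in the order (1,2), (2,3), (1,3). At each step, if the two remaining positions have opposite signs, the smaller absolute value is cancelled from both. Call the cancelled amounts $M_{12},M_{23},M_{13}$. What remains has a single sign and total size $N=|U_1+U_2+U_3|$. The charge is

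$$B=\sum_{j=1}^3(\nu_jV_j+\lambda_jM_j)+a(M_{12}+M_{23})+bM_{13}+N.$$

CAD sets $a=0.4$ and $b=1.5$. The maturity method has $\nu_j=0.1$ and $(\lambda_1,\lambda_2,\lambda_3)=(0.4,0.3,0.3)$. The duration method has $\nu_j=\lambda_j=0.02$, so the division into bands is immaterial there. These are formulae (5) and (4) of KSU.

We allow arbitrary nonnegative weights with $a>0$. We assume that each zone offers at least two bands with two bonds each.

**Theorem 2.** *(a) $B$ is convex if and only if*

$$\nu_j\le\lambda_j\le a\le b\le2\qquad(j=1,2,3)\tag{2}$$

*and*

$$b+\lambda_2\le2a.\tag{3}$$

*(b) If (2) holds and (3) fails, then $\kappa=(b+\lambda_2)/(2a)$, and*

$$B-\widehat B=(b+\lambda_2-2a)\,w_1+(b+\nu_2-2a)_+\,w_2+(b-2a)_+\,w_3,\tag{4}$$

*where $w_1=\min\{M_{13},M_2\}$, $w_2=\min\{M_{13}-w_1,V_2\}$ and $w_3=M_{13}-w_1-w_2$.*

The necessity of (3) is the statement announced by KSU. The exchanges of legs used below are of the kind that underlies Hoffman's (1963) criterion for greedy solutions of transportation problems.

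*Proof.* The key identity is

$$2M_{13}=\big(|U_1-U_3|-|U_2|-N\big)_+.\tag{5}$$

If $U_1U_3\ge0$, both sides vanish, because $|U_1-U_3|\le|U_1+U_3|\le|U_2|+N$. Otherwise, after an overall change of sign, $U_1=p>0$ and $U_3=-r<0$. Put $u=|U_2|$.

- If $U_2\le0$, then $M_{13}=\min\{(p-u)_+,r\}$, and the bracket in (5) equals $2\min\{p-u,r\}$.
- If $U_2\ge0$, then $M_{13}=\min\{p,(r-u)_+\}$, and the bracket equals $2\min\{p,r-u\}$.

This proves (5). We also have $2(M_{12}+M_{23}+M_{13})=\sum|U_j|-N$. Substituting both identities gives

$$\begin{aligned}2B={}&\sum_j\big[\nu_jG_j+(\lambda_j-\nu_j)H_j\big]+(a-\lambda_1)|U_1|+(a-\lambda_3)|U_3|\\&+(2a-b-\lambda_2)|U_2|+(2-b)N+(b-a)\max\{|U_1-U_3|,\ |U_2|+N\}.\end{aligned}$$

(a) Under (2) and (3), every term here is a nonnegative multiple of a convex function.

For the converse, let $e_j,f_j$ be unit positions in two bonds of one band of zone $j$, and let $e_j',f_j'$ be such positions in another band. Subadditivity applied to the five rows of Table I gives (2) and (3).

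| First part | Second part | Charge of the sum | Sum of the charges |
|---|---|---|---|
| $e_j-f_j'$ | $e_j'-f_j$ | $2\nu_j$ | $2\lambda_j$ |
| $e_k-e_j'$, zone $k$ adjacent to $j$ | $e_j$ | $\lambda_j+1$ | $a+1$ |
| $e_1-e_3$ | $-e_2$ | $a+1$ | $b+1$ |
| $e_1$ | $-e_3$ | $b$ | $2$ |
| $e_1-e_2$ | $e_2'-e_3$ | $b+\lambda_2$ | $2a$ |

Table I: The splits that decide the convexity of the bond charge.

(b) Let $B'$ be the charge with $a$ raised to $a'=(b+\lambda_2)/2\le b$. It is convex by (a), and $B\le B'\le(a'/a)B$. Hence $(a/a')B'\le\widehat B$, and $\kappa\le a'/a$. The last row of Table I gives equality.

We next show that the saving (4) can be achieved. The matching procedure decomposes $x$ into multiples of long–short pairs and single positions, whose stand-alone charges add up to $B(x)$. Take a unit pair between zones 1 and 3 and a unit pair inside zone 2, and exchange their short legs. The result is two pairs between adjacent zones. This saves $b+\lambda_2-2a$ or $b+\nu_2-2a$, according to the type of the second pair. Using the null pair $e_2-e_2$ instead saves $b-2a$. Apply these three operations to the amounts $w_1,w_2,w_3$, omitting any whose saving is negative. This proves "$\ge$" in (4).

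For the reverse inequality, fix $x$ and put $(\ell_1,\ell_2,\ell_3)=(\lambda_2,\nu_2,0)$. Let $t_0=\ell_i$ for the last $i$ with $w_i>0$, or $t_0=\lambda_2$ if there is none. Put $t=\max\{t_0,2a-b\}$, so that $0\le t\le\lambda_2$.

Let $B_t$ be the charge with $(\nu_2,\lambda_2,b)$ replaced by $(\min\{\nu_2,t\},\,t,\,2a-t)$. No weight has increased, and the new weights satisfy (2) and (3). Hence $B_t\le\widehat B$, while

$$B-B_t=(b-2a+t)M_{13}+(\lambda_2-t)M_2+(\nu_2-t)_+V_2.$$

At the fixed $x$, $t<\lambda_2$ forces $w_1=M_2$, and $t<\nu_2$ forces $w_2=V_2$. The right side therefore equals $\sum_iw_i\,(b-2a+\max\{t,\ell_i\})$. Whenever $w_i>0$ we have $\ell_i\ge t_0$, so the coefficient of $w_i$ is $(b-2a+\ell_i)_+$. This proves "$\le$" in (4). ∎

The CAD weights give $\kappa=9/4$ for the maturity method and $\kappa=19/10$ for the duration method. The Basel maturity method has $b=1$ and gives $13/8$. If only $b$ is changed, convexity holds exactly for $0.4\le b\le0.5$ in the maturity method and $0.4\le b\le0.78$ in the duration method.

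For the CAD maturity method, the saving (4) lies between $0.7M_{13}$ and $M_{13}$. The worst case persists when each leg in the last row of Table I is spread over many bonds of its band. Size alone therefore does not remove the violation.

### 2.3. The sensitivities-based method

The delta charge of a risk class is defined in BCBS (2019), MAR21.4–21.7. Now $x_i$ is the weighted sensitivity to risk factor $i$, and the factors are sorted into buckets. For bucket $j$, put

$$S_j=\sum_{i\in j}x_i,\qquad K_j^2=\sum_{i\in j}x_i^2+s\sum_{i\ne l\in j}\rho_{il}x_ix_l,$$

and define

$$Q_s=\sum_jK_j^2+s\sum_{j\ne k}\gamma_{jk}S_jS_k.$$

The three correlation scenarios are $s=3/4,\ 1,\ 5/4$. The charge in scenario $s$ is $\sqrt{Q_s}$ if $Q_s\ge0$. Otherwise a *fallback* applies, in which each $S_j$ in the last sum is replaced by $\widetilde S_j=\max\{\min\{S_j,K_j\},-K_j\}$. (Should the result still be negative, we read it as zero.) The final charge $C$ is the largest of the three.

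We assume that all correlations lie in $[0,0.8]$ and that the forms $K_j^2$ are positive semidefinite. The further caps and floors in the regulation are then inactive. Both assumptions hold in Section 2.4.

Write $Q=Q_{5/4}$, and let $\|x\|$ be the Euclidean norm. Since $Q_s=\frac{4s}5Q+(1-\frac{4s}5)\|x\|^2$, no fallback is used where $Q\ge0$, and there

$$C^2=\max\Big\{Q,\ \tfrac35Q+\tfrac25\|x\|^2\Big\}.\tag{6}$$

Let $\mu$ and $-m$ be the largest and smallest eigenvalues of $Q$. For $m>0$, put $h=\max\{1+m,\,5m/2\}$ and define $\Phi\ge0$ by

$$\Phi^2=\begin{cases}P_1:=\frac25\big(\|x\|^2-Q/\mu\big)&\text{if }Q<0,\\[2pt]P_2:=\frac25\|x\|^2+\min\{\frac35,\frac2{5m}\}\,Q&\text{if }0\le Q<\|x\|^2,\\[2pt]P_3:=\big(Q+m\|x\|^2\big)/h&\text{if }Q\ge\|x\|^2.\end{cases}$$

The fallback enters the analysis only through the condition

$$C^2\ge P_1\quad\text{wherever }Q<0.\tag{7}$$

**Theorem 3.** *(a) $C$ is convex if and only if $m\le0$.*

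*(b) Let $m>0$. Every portfolio $x$ can be split into at most two parts, neither of which triggers the fallback, with total charge $\Phi(x)$. If (7) holds, then $\widehat C=\Phi$ everywhere.*

*(c) For $m>0$,*

$$\kappa_+^2\ \ge\ \frac{\mu\,\max\{1+m,\,5m/2\}}{\mu+m},$$

*with equality if (7) holds.*

The proof uses singular combinations of two quadratic forms, a device known from work on convex hulls of quadratic constraints (Yıldıran 2009; Burer and Kılınç-Karzan 2017).

*Proof.* We begin with (b). Let $u$ and $v$ be eigenvectors for $\mu$ and $-m$. Then $u$ is in the kernel of $P_1$, so $P_1$ is constant on lines parallel to $u$. Likewise $P_3$ is constant on lines parallel to $v$. There are four cases.

1. Let $Q(x)<0$. On the line $x+tu$, the form $Q$ tends to $+\infty$ in both directions. It therefore vanishes at points $z_\pm$ on either side of $x$. By (6), $C(z_\pm)^2=\frac25\|z_\pm\|^2=P_1(z_\pm)=P_1(x)$.
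2. Let $Q(x)\ge0$ and $m\ge2/3$. Then $P_2=P_3=\frac25(\|x\|^2+Q/m)$. On the line $x+tv$, the form $Q$ tends to $-\infty$ in both directions. Its zeros $z_\pm$ enclose $x$, and $C(z_\pm)^2=\frac25\|z_\pm\|^2=P_3(x)$.
3. Let $Q(x)\ge\|x\|^2$ and $m<2/3$. Then $h=1+m$. On the line $x+tv$, take the points $z_\pm$ enclosing $x$ at which $Q(z_\pm)=\|z_\pm\|^2$. There $C(z_\pm)^2=\|z_\pm\|^2=P_3(x)$.
4. Let $0\le Q(x)<\|x\|^2$ and $m<2/3$. Then $C(x)^2=P_2(x)$, and no split is needed.

In the first three cases $x=\tau z_++(1-\tau)z_-$ for some $\tau\in[0,1]$, and these two parts have total charge $\Phi(x)$. Hence $\widehat C\le\Phi$.

Now assume (7). Since $-m\|x\|^2\le Q\le\mu\|x\|^2$, each $P_i$ is positive semidefinite, so each $\sqrt{P_i}$ is convex. It suffices to show that $P_i\le C^2$ on the whole space. Normalise $\|x\|=1$ and write $q=Q(x)$. Note that $m/h\le2/5$ and $(1+m)/h\le1$.

- For $q<0$, we have $P_2,P_3\le2/5\le P_1\le C^2$.
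- For $q\ge0$, we have $P_1,P_2\le(3q+2)/5\le C^2$.
- The inequality $P_3\le(3q+2)/5$ is affine in $q$ and holds at $q=0$ and $q=1$. It therefore holds on $[0,1]$.
- For $q\ge1$, we have $P_3\le q(1+m)/h\le q\le C^2$.

Thus $\widehat C\ge\max_i\sqrt{P_i}\ge\Phi$, which proves (b).

(c) The matrix of $Q$ has unit diagonal and nonnegative entries. A long-only unit vector therefore has $q\ge1$, and

$$\frac{C^2}{\Phi^2}=\frac{qh}{q+m}.\tag{8}$$

This ratio increases with $q$. By the Perron–Frobenius theorem, the maximal value $q=\mu$ is attained at a long-only vector. Now apply (b).

(a) If $m\le0$, then (6) holds everywhere and $C$ is a maximum of seminorms. If $m>0$, then $\mu>1$, since the eigenvalues average to 1. Hence $\mu h\ge\mu(1+m)>\mu+m$, and $\kappa_+>1$ by (c). ∎

### 2.4. Equity and credit portfolios under the new method

Consider spot sensitivities in equity buckets 1–10 (MAR21.78–21.80). The correlation between buckets is $\gamma=0.15$. The correlations within buckets are

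$$\rho_1=\dots=\rho_4=0.15,\quad\rho_5=\dots=\rho_8=0.25,\quad\rho_9=0.075,\quad\rho_{10}=0.125.$$

Writing $x^{(j)}$ for the part of $x$ in bucket $j$, we have

$$Q=\sum_j\big(1-\tfrac54\rho_j\big)\|x^{(j)}\|^2+\tfrac54\gamma\Big(\sum_jS_j\Big)^2+\tfrac54\sum_j(\rho_j-\gamma)S_j^2.\tag{9}$$

**Theorem 4.** *For any numbers of names in these buckets, (7) holds. Thus either $C$ is convex or $\widehat C=\Phi$. With $n$ names in each bucket, $C$ is convex if and only if $n\le10$, and*

$$0.18\,(n-12)\ \le\ \kappa_+^2\ \le\ \kappa^2\ \le\ 5n+2.$$

*Proof. The fallback.* In the high scenario, $K_j^2=(1-\frac54\rho_j)\|x^{(j)}\|^2+\frac54\rho_jS_j^2$. Since $\gamma\le2\rho_j$, formula (9) gives $-Q\le\frac54\sum\rho_jS_j^2$. Hence $\sum K_j^2\ge\frac{11}{16}\|x\|^2-Q$. Where $Q<0$, the bound $|\widetilde S_j|\le K_j$ gives

$$C^2\ge\sum K_j^2+\tfrac3{16}\Big[\Big(\sum\widetilde S_j\Big)^2-\sum\widetilde S_j^2\Big]\ge\tfrac{13}{16}\sum K_j^2\ge\tfrac{143}{256}\|x\|^2-\tfrac{13}{16}Q.$$

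As $\mu\ge1$, this is at least $P_1$.

*The threshold.* Put $d_j=(0.8-\rho_j)/n+\rho_j-\gamma$. From (9) and $\|x^{(j)}\|^2\ge S_j^2/n$,

$$\tfrac45Q\ge\gamma\Big(\sum S_j\Big)^2+\sum d_jS_j^2,$$

with equality for portfolios that are constant on each bucket. For $n=10$ and $n=11$, only $d_9$ is negative. Write $S_9=\sum S_j-\sum_{j\ne9}S_j$. The Cauchy–Schwarz inequality and its equality case show that the right side is positive semidefinite exactly when

$$A:=\frac1\gamma+\sum_{j\ne9}\frac1{d_j}\le\frac1{|d_9|}.$$

The two cases are

$$n=10:\quad A=\tfrac{20}3+\tfrac{800}{13}+\tfrac{800}{31}+\tfrac{400}{17}<118,\qquad1/|d_9|=400,$$

$$n=11:\quad A=\tfrac{20}3+\tfrac{880}{13}+\tfrac{80}3+\tfrac{55}2>128,\qquad1/|d_9|=110.$$

The matrix for a smaller $n$ is a principal submatrix of the matrix for a larger one. Theorem 3(a) therefore gives the threshold.

*The lower bound.* We may assume $n>12$. Take the vector equal to 4 on bucket 9, to $-1$ on buckets 1–4, and to zero elsewhere. It has $\|x\|^2=20n$ and $Q=17.75n-1.5n^2$. Hence $m\ge\frac3{40}(n-12)$.

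The long-only portfolio with all $x_i=1$ has $q=Q/\|x\|^2=1.9125n+0.775\ge\frac{15}8(n-12)$. By (8),

$$\kappa_+^2\ge\frac{5/2}{1/q+1/m}\ge\frac{75}{416}(n-12)\ge0.18\,(n-12).$$

*The upper bound.* By (6) and (7), $C\ge\sqrt{2/5}\,\|x\|$, so the same bound holds for $\widehat C$. Let $x'$ have entries $|x_i|$. All correlations are nonnegative and $|\widetilde S_j|\le|S_j|$, so every radicand, with or without fallback, is at most $Q(x')\le\mu\|x\|^2$. The largest row sum gives $\mu\le2n+\frac{11}{16}$. Therefore $\kappa^2\le5\mu/2\le5n+2$. ∎

For $n=100$, the portfolio with equal weighted sensitivities has $C/\widehat C\ge\sqrt{15.84}>3.9$. Admitting further risk factors only adds possible splits, so the lower bounds hold for the full method as well.

The optimal parts above may hold short positions, but a violation does not need them. Let $x$ and $y$ be uniform long portfolios in buckets 9 and 10, each with charge 1. As $n\to\infty$, $Q(x+y)\to2+2\gamma/\sqrt{\rho_9\rho_{10}}=2+2\sqrt{2.4}$. In the limit, merging the two raises their total charge by about 13%.

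In the credit spread class the effect sets in earlier. Take $n$ issuers in each of buckets 1 and 2 (investment grade sovereigns and local governments), with one common tenor and curve type. Then $\rho=0.35$ and $\gamma=0.75$ (MAR21.54–21.57), so

$$\mu=\frac{11n}8+\frac9{16},\qquad m=\frac n2-\frac9{16}.$$

By Theorem 3, the charge is non-convex for every $n\ge2$, and $\kappa_+>4.2$ at $n=20$. Here we claim only the lower bound, which does not use (7).

## 3. Conclusion

The violations of convexity found by KSU can persist in arbitrarily large portfolios, but they are bounded by the sharp factors 28/25, 19/10 and 9/4. Theorems 1 and 2 list all the weights that would remove them. Under the sensitivities-based method the violation is unbounded, and it grows with diversification.

For single-name equities, formula (9) shows the cause. Small companies are assumed to be less correlated with their own bucket than with the others. Raising $\rho_9$ and $\rho_{10}$ to 15% would make the charge on buckets 1–10 convex for any number of names.

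These results concern individual components of the capital requirement. The default risk charge is computed separately and may rise under the splits described here. Consolidated supervision may also prevent a bank from realising the saving, in which case the same factors measure the penalty for combining two books. We have not found the exact equity factor of Section 2.1 for four or five names, or the exact constant in the growth of $\kappa$ over long–short portfolios in Theorem 4. The envelope for correlations above 80% also remains open.
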